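\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf Sharp Bounds for the Higgs Mass\\ in the Substandard Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sch\"ucking read the electroweak masses off the Eguchi--Hanson space and found $m_H=m_W/\sqrt{\sin\theta_W}$, which is below the measured value. We keep his rule for the masses and drop both Ricci-flatness and the symmetry of the interior. For every K\"ahler internal space of nonnegative scalar curvature bounded by his vacuum orbit we prove
$m_H\ge m_W/\sqrt{\sin\theta_W}=116.9$ GeV.
Equality holds only for Eguchi--Hanson, and every larger mass occurs. On the disc bundles of all $\mathcal O(-k)$ we obtain an exact mass formula, and a sharp opposite bound in terms of the maximum of the scalar curvature.
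\end{abstract}

\section{Introduction}

In a talk of 2003 Sch\"ucking \cite{Sch} proposed that the electroweak group $U(2)$ acts on an internal space that is Ricci-flat and K\"ahler. This led him to the metric of Eguchi and Hanson \cite{EH}. The shape of an orbit gave the Weinberg angle, the central two-sphere gave the Higgs mass, and the result was
\begin{equation}\label{sch}
m_H=m_W/\sqrt{\sin\theta_W},
\end{equation}
which he evaluated as $115.3$ GeV. Nine years later the particle was found near $125$ GeV \cite{LHC}.

Another Ricci-flat space with the same behaviour at infinity will not help. Kronheimer \cite{Kr} showed that there is no other hyperk\"ahler one, and Yan \cite{Yan} has now shown that there is no other at all. So one has to allow Ricci curvature and ask what becomes of (\ref{sch}).

The closest earlier results are LeBrun's scalar-flat metrics \cite{LeB} and the mass formula and Penrose inequality of Hein and LeBrun \cite{HL}. The latter two use data at infinity. On the manifold underlying Eguchi--Hanson the first Chern class vanishes, and their mass formula does not see the size of the sphere. Theorems for compact regions, such as that of Shi and Tam \cite{ST}, involve the mean curvature of the boundary, which the gauge boson masses do not supply.

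We shall use only the metric and the K\"ahler form induced on one orbit. Theorem \ref{formula} extends (\ref{sch}) to an exact formula with a curvature term. Theorem \ref{lower} shows that (\ref{sch}) is a sharp lower bound when the scalar curvature is nonnegative. Theorem \ref{upper} gives the sharp bound in the opposite direction, for any upper bound on the scalar curvature. For $U(2)$-invariant metrics these statements come down to an ordinary differential equation. We prove them without any symmetry in the interior, and in this form they are, to our knowledge, new.

The tools are Calabi's metrics \cite{Cal}, Futaki's invariant \cite{Fut}, and the convexity of the K-energy due to Berman and Berndtsson \cite{BB}. Testing scalar curvature against piecewise linear functions of a moment map is an idea of Donaldson \cite{Don}. Sha \cite{Sha} has recently used geodesic rays to detect positive scalar curvature on closed K\"ahler manifolds. The additional step needed here is to confine such an argument to one side of a hypersurface.

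\section{The Geometric Hypothesis}

For $\phi=(\phi_1,\phi_0)\in\mathbb C^2$ put
\[
R=|\phi|^2,\qquad \rho=\log R,\qquad d^c=i(\bar\partial-\partial),\qquad \sigma=d^c\rho,\qquad \omega_0=d\sigma .
\]
Then $\omega_0$ is the area form of the unit sphere $(\mathbb{CP}^1,g_0)$, pulled back by the Hopf map, and $\sigma$ has period $4\pi$ on a Hopf circle.

Let $\mathbb Z_k$ act by scalars and put $\Sigma_k=S^3/\mathbb Z_k$, so that $\int_{\Sigma_k}\sigma\wedge\omega_0=16\pi^2/k$. Blowing up the origin of $\mathbb C^2/\mathbb Z_k$ gives the line bundle $\mathcal O(-k)$. We write $E$ for its zero section and $D_k=\{\rho\le0\}$ for its disc bundle. Sch\"ucking's orbit is $\Sigma_2$, and that of an ordinary Higgs doublet is $\Sigma_1$.

An {\it internal space} is a compact connected domain $M$ in a complex surface, with smooth strictly pseudoconvex boundary $\partial M=\Sigma_k$. It carries a K\"ahler metric $g$, smooth up to the boundary, with K\"ahler form $\omega$. We require the pull-backs to the boundary to be
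\begin{equation}\label{bdry}
g|_{\partial M}=t_1\,g_0+\frac{\psi_1}{t_1}\,\sigma^2,\qquad \omega|_{\partial M}=t_1\,\omega_0
\end{equation}
for positive constants $t_1,\psi_1$. This says that $U(2)$ preserves both tensors on the boundary. Nothing is assumed about a space outside it. We denote the scalar curvature by $s=2\tr_\omega\Ric$ and the Laplacian by $\Delta=\tr_\omega dd^c$.

\begin{lemma}\label{complex}
As a complex manifold with boundary $\Sigma_k$, the space $M$ arises by finitely many blow-ups at interior points from $D_k$ if $k\ge2$, and from the closed unit ball if $k=1$. At the points of $\partial M$,
\begin{equation}\label{full}
g=t_1\,g_0+\frac{\psi_1}{t_1}\,(d\rho^2+\sigma^2).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\omega|_{\partial M}$ is the Hopf direction, and its orthogonal complement $\ker\sigma$ is the complex tangent line. On that line $g$ and $\omega$ determine the complex structure. Hence $\partial M$ has the standard CR structure.

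The monomials $\binom kj^{1/2}\phi_1^j\phi_0^{k-j}$ embed $\mathbb C^2/\mathbb Z_k$ as a normal cone in $\mathbb C^{k+1}$, with $\Sigma_k$ in the unit sphere. Smooth CR functions on the connected strictly pseudoconvex boundary extend holomorphically to $M$, smoothly up to the boundary \cite{KR}. So the monomials extend to a map $\Phi$. It satisfies the equations of the cone, since it does so on $\partial M$. By the maximum principle $|\Phi|<1$ in the interior.

At a boundary point $d\Phi$ is complex linear and injective on a real hyperplane, so it is invertible. Thus $\Phi$ is a diffeomorphism near the boundary and has degree one. It is therefore a resolution of the ball modulo $\mathbb Z_k$. Every resolution arises from the minimal one by blow-ups \cite[Ch.~III]{BHPV}, which proves the first claim. A Hermitian form is determined by its restriction to a real hyperplane, which gives (\ref{full}).
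\end{proof}

For $k\ge2$ the case $M=D_k$ is thus the case $b_2(M)=1$. For $k=1$ it is the ball blown up at its centre.

Let $C_j$ be the total transforms of the curves created by the blow-ups and, if $k\ge 2$, of $E$. These effective divisors form an orthogonal basis of $H_2(M;\mathbb R)$. Their self-intersections are $-n_j$, with $n_j=k$ for $E$ and $n_j=1$ otherwise. Each irreducible compact curve in $M$ is a sphere and is a component of some $C_j$. With $A_j=\int_{C_j}\omega$ we have
\begin{equation}\label{vol}
\Vol(M)=\frac{8\pi^2t_1^2}{k}-\sum_j\frac{A_j^2}{2n_j}.
\end{equation}
To see this, let $\eta=d(\beta t_1\sigma)$, where $\beta$ is a cutoff function supported in a collar and equal to one near $\partial M$. Stokes' theorem gives $\int\eta^2=16\pi^2t_1^2/k$ and $\int(\omega-\eta)\wedge\eta=0$. The form $\omega-\eta$ defines a relative class with periods $A_j$, whose square is $-\sum A_j^2/n_j$. Now use $dV=\omega^2/2$.

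\section{The Calabi Spaces}

The $U(2)$-invariant K\"ahler metrics on $D_k$ are given by Calabi's construction \cite{Cal,HS}. Away from $E$ one has $\omega=dd^cF(\rho)$. Put $t=F'$, and regard $\psi=t\,dt/d\rho$ as a function of $t$. Then
\begin{gather}
g=\frac t\psi\,dt^2+\frac\psi t\,\sigma^2+t\,g_0,\qquad dV=\psi\,d\rho\wedge\sigma\wedge\omega_0,\\
\Ric=-\tfrac12dd^c\log(\psi e^{-2\rho})=d\Bigl[\Bigl(1-\frac{\psi'}{2t}\Bigr)\sigma\Bigr],\qquad s=\frac{2-\psi''}{t}.\label{scal}
\end{gather}
A smooth profile $\psi$ gives a metric that closes smoothly over $E$, with area $4\pi t_0$, exactly when
\begin{equation}\label{close}
\psi(t_0)=0,\qquad\psi'(t_0)=kt_0 .
\end{equation}
By (\ref{scal}) and (\ref{close}), the profile of constant scalar curvature $S$ is
\begin{equation}\label{profile}
\psi_S(t)=(t-t_0)\bigl(t+(k-1)t_0\bigr)-\frac S6\,(t-t_0)^2(t+2t_0).
\end{equation}
For $S=0$ these are the metrics of Burns ($k=1$), Eguchi--Hanson ($k=2$) and LeBrun ($k\ge3$).

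Given $0<t_0<t_1$ and $\psi_1>0$, exactly one $S$ satisfies $\psi_S(t_1)=\psi_1$. The quotient $\psi_S/(t-t_0)$ is then positive on $[t_0,t_1]$. This is evident for $S\le0$, and for $S>0$ the quotient is concave and positive at both ends. Solving $dt/d\rho=\psi_S/t$ with $t(0)=t_1$ gives an internal space $(D_k,\hat g)$. We call it the {\it Calabi space} with data $t_0,t_1,\psi_1$.

\section{The Gauge Bosons}

We adopt Sch\"ucking's rule that the masses are inverse radii. For the gauge bosons these are the two radii of the orbit (\ref{bdry}). For the Higgs it is the radius of an irreducible compact holomorphic curve $C\subset M$:
\begin{equation}\label{rule}
\frac1{m_W^2}=t_1,\qquad \frac1{m_Z^2}=\frac{\psi_1}{t_1},\qquad \frac1{m_H^2}=\frac{\operatorname{Area}(C)}{4\pi}.
\end{equation}
On $D_k$ the only such curve is $E$. We write
\[
\cos^2\theta_W=\frac{m_W^2}{m_Z^2}=\frac{\psi_1}{t_1^2},\qquad x=\frac{m_W^2}{m_H^2}.
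\]
The metric in \cite{Sch} has $t=\frac12\sqrt{a^2+R^2}$, $\psi=R^2/4$ and $t_0=a/2$, so (\ref{rule}) reproduces equations (6.1), (7.3) and (7.4) of that paper.

In terms of the masses, the equation $\psi_S(t_1)=\psi_1$ reads
\begin{equation}\label{S}
\cos^2\theta_W=(1-x)\bigl(1+(k-1)x\bigr)-\frac{S}{6m_W^2}\,(1-x)^2(1+2x).
\end{equation}
If $M=D_k$, then (\ref{vol}) gives $0<x<1$ for every metric. Hence (\ref{S}) defines $S$ as a function of $k$ and the three masses, and there is a unique Calabi space with these masses.

\section{The Mass Formula}

In this section $M=D_k$ and $g$ is an arbitrary metric satisfying (\ref{bdry}). The symbols $F$, $t$, $\hat\omega$ and $S$ refer to the Calabi space with the same masses.

We first close that space up. Extend $\psi_S$ smoothly beyond $t_1$ to a profile that stays positive up to a point $t_\infty$, where $\psi=0$ and $\psi'=-kt_\infty$. This extends $\hat\omega$ to a K\"ahler form on the Hirzebruch surface $X=\mathcal O(-k)\cup E_\infty$, on which $t$ is a smooth function. The scalar curvature $\hat s$ equals $S$ on $M$.

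\begin{lemma}\label{potential}
On $M$ we have $\omega=\hat\omega+dd^cv$, where $v$ is smooth and $v=O(\rho^3)$ at the boundary.
\end{lemma}

\begin{proof}
By (\ref{full}) the form $\alpha=\omega-\hat\omega$ vanishes at each point of $\partial M$. Extended by zero, it is a closed Lipschitz $(1,1)$-form on $X$. Its periods over $E$ and $E_\infty$ vanish, and these curves span $H_2(X;\mathbb R)$. The $\partial\bar\partial$-lemma and Schauder theory give $\alpha=dd^cv$ with $v\in C^2(X)$.

Pulled back to the simply connected set $\{\rho>0\}\subset\mathbb C^2$, the function $v$ is bounded and pluriharmonic. By the theorems of Hartogs and Liouville it is constant there, and we take the constant to be zero. So the 2-jet of $v$ vanishes on $\partial M$. On $M$ it solves $\hat\Delta v=\tr_{\hat\omega}\alpha$ with zero boundary values, so it is smooth up to the boundary.
\end{proof}

A {\it potential} is a smooth function $y$ on $X$ with $\hat\omega+dd^cy>0$. Its metric has scalar curvature $s_y$ and volume form $dV_y$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and put
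\[
y_\epsilon=\chi(\rho/\epsilon)\,v,\qquad N_\epsilon=\{-2\epsilon\le\rho\le0\}.
\]
On the collar $N_\epsilon$ we have $|\nabla^jy_\epsilon|\le C\epsilon^{3-j}$ for $j\le4$. So $y_\epsilon$ is a potential for small $\epsilon$. Its metric is $g$ on $M\setminus N_\epsilon$ and $\hat g$ outside $M$, and
\begin{equation}\label{collar}
|s_{y_\epsilon}|\le C/\epsilon\ \text{ on }N_\epsilon,\qquad \int_{N_\epsilon}dV_{y_\epsilon}\le C\epsilon .
\end{equation}

For a real constant $c$, Mabuchi's K-energy \cite{Mab} is the functional on potentials with
\[
\delta K_c=-\int_X\delta y\,(s_y-c)\,dV_y,\qquad K_c(0)=0 .
\]
Let $\gamma_\zeta$ be the automorphism $\phi\mapsto e^{\zeta/2}\phi$ of $X$, which adds $\operatorname{Re}\zeta$ to $\rho$. Its generator for real $\zeta$ is $\partial_\rho$. Put
\begin{equation}\label{w}
w_\tau=\int_0^\tau(t_1-t\circ\gamma_{-\lambda})\,d\lambda,\qquad\text{so that}\qquad F+w_\tau=F(\rho-\tau)+t_1\tau .
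\end{equation}
The map $y\mapsto w_\tau+y\circ\gamma_{-\tau}$ pulls metrics back by $\gamma_{-\tau}$, so it preserves $\delta K_c$. Hence it changes $K_c$ by an amount independent of $y$. Differentiating in $\tau$ gives Futaki's theorem \cite{Fut} in the form
\begin{equation}\label{futaki}
I_c:=\int_X(t_1-t-\partial_\rho y)(s_y-c)\,dV_y\ \text{ is independent of }y,
\end{equation}
together with $K_c(w_\tau)=-\tau I_c$.

\begin{theorem}\label{formula}
Let $M=D_k$, and let $q$ solve $\Delta q=-\operatorname{div}\partial_\rho$ with $q=0$ on $\partial M$. Then $\int_Mq\,dV>0$, and with $\langle s\rangle=\int_Mqs\,dV\big/\int_Mq\,dV$,
\begin{equation}\label{mass}
\cos^2\theta_W=(1-x)\bigl(1+(k-1)x\bigr)-\frac{\langle s\rangle}{6m_W^2}\,(1-x)^2(1+2x).
\end{equation}
If the Hopf circle acts by isometries, then $q>0$ in the interior. If $s$ is constant, then $g$ is the Calabi metric $\hat g$.
\end{theorem}

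\begin{proof}
The Lie derivative of $\omega$ along $\partial_\rho$ is $dd^c(t+\partial_\rho v)$, and its trace is $\operatorname{div}\partial_\rho$. Hence $q=t_1-t-\partial_\rho v$.

Compare (\ref{futaki}) for $y=y_\epsilon$ and for $y=0$. The integrands agree outside $M$. On $N_\epsilon$ the first factor is $O(\epsilon)$, so by (\ref{collar}) the collar contributes $O(\epsilon)$. In the limit,
\[
\int_Mq\,(s-c)\,dV=(S-c)\int_M(t_1-t)\,d\hat V\qquad\text{for every }c .
\]
Thus $\int q\,dV=\int(t_1-t)\,d\hat V>0$ and $\langle s\rangle=S$. Now (\ref{mass}) is (\ref{S}).

If the Hopf circle is isometric, it preserves $v$, which is the unique solution of an invariant Dirichlet problem. On each fibre $F+v$ is then a strictly convex function of $\rho$. Its derivative $t_1-q$ increases to $t_1$ at the boundary, so $q>0$ inside.

Finally let $s$ be constant, so that $s=S$. We adapt the argument of Matsushima and Lichnerowicz. Let $Y$ be the vector field of an element of $\mathfrak u(2)$. Its flow preserves $M$ and $\hat\omega$, and carries $g$ to metrics with the same constant scalar curvature. Hence $Yv$ lies in the kernel of the linearized scalar curvature operator at $g$. For constant $s$ this operator is a nonzero multiple of $\mathcal D^*\mathcal D$, where $\mathcal D=\bar\partial\nabla^{1,0}$ \cite[Ch.~4]{Sz}.

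As $Y$ is tangent to the boundary, $Yv=O(\rho^3)$. Integration by parts therefore has no boundary terms and gives $\mathcal D(Yv)=0$. The holomorphic field $\nabla^{1,0}(Yv)$ vanishes on $\partial M$, hence everywhere, and so $Yv=0$. Thus $g$ is $U(2)$-invariant, and (\ref{scal}) and (\ref{close}) force $g=\hat g$.
\end{proof}

For $k=2$ and $s=0$, equation (\ref{mass}) says $x=\sin\theta_W$, which is (\ref{sch}). Without the circle symmetry we have no control of the sign of $q$. The two bounds therefore need separate proofs.

\section{The Lower Bound}

Here the topology of $M$ is arbitrary.

\begin{theorem}\label{lower}
Let $M$ be an internal space with $k=1$ or $k=2$ and with $s\ge0$. For every irreducible compact holomorphic curve in $M$ we have $m_W<m_Z$ and
\begin{equation}\label{low}
m_H\ge m_W/\sqrt{\sin\theta_W}.
\end{equation}
Equality holds if and only if $k=2$ and $M$ is the region inside an orbit of an Eguchi--Hanson space.
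\end{theorem}

\begin{proof}
The form $d\phi_1\wedge d\phi_0$ is invariant under $\phi\mapsto-\phi$. In the coordinates $\phi_0^2$ and $\phi_1/\phi_0$, and in those with the indices exchanged, one sees that it extends without zeros to $D_2$. By Lemma \ref{complex} it pulls back, for $k=1,2$, to a holomorphic two-form $\Omega$ on $M$. This form vanishes exactly on the curves created by the blow-ups.

The form $\mu=e^{2\rho}d\rho\wedge\sigma\wedge\omega_0$ is a constant multiple of $\Omega\wedge\bar\Omega$, and $\int_M\mu=8\pi^2/k$. Define $f$ by
\[
dV=\psi_1e^f\mu .
\]
By (\ref{full}), $f=0$ on $\partial M$. At the zeros of $\Omega$ it tends to $+\infty$. Elsewhere $\Ric=-\frac12dd^cf$, so that $\Delta f=-s\le0$. The minimum principle gives $f\ge0$. Hence
\[
\Vol(M)\ge 8\pi^2\psi_1/k,
\]
with equality only if $f\equiv0$.

Let the given curve $C$ be a component of $C_i$. Since all $n_j\le k$, equation (\ref{vol}) yields
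\begin{equation}\label{chain}
\operatorname{Area}(C)^2\le A_i^2\le\sum_j\frac k{n_j}A_j^2=16\pi^2t_1^2-2k\Vol(M)\le16\pi^2(t_1^2-\psi_1).
\end{equation}
So $\psi_1<t_1^2$, and the right side is $(4\pi t_1\sin\theta_W)^2$. By (\ref{rule}) this is (\ref{low}).

Equality forces $f\equiv0$. Then $s=0$ and there are no blow-ups. The ball contains no compact curve, so $M=D_2$. By Theorem \ref{formula}, $g$ is the scalar-flat Calabi metric, which is that of Eguchi and Hanson. Conversely, that metric gives equality by (\ref{S}).
\end{proof}

\section{The Upper Bound}

We return to $M=D_k$, with any $k\ge1$, and to the notation of Section 5.

\begin{theorem}\label{upper}
Let $M=D_k$. Then
\begin{equation}\label{up}
\cos^2\theta_W\ge(1-x)\bigl(1+(k-1)x\bigr)-\frac{\max_Ms}{6m_W^2}\,(1-x)^2(1+2x),
\end{equation}
with equality if and only if $g$ is the Calabi metric $\hat g$.
\end{theorem}

We need two known facts. Let $y,y'$ be potentials and $T>0$. Consider the continuous functions $V_\tau(p)$ on $X\times\{0\le\operatorname{Re}\zeta\le T\}$, where $\tau=\operatorname{Re}\zeta$, which satisfy $\hat\omega+dd^cV\ge0$ on the product and $V_0\le y$, $V_T\le y'$. By Chen \cite{Chen} there is a largest one, the weak geodesic $U$. It is Lipschitz and convex in $\tau$, with $U_0=y$ and $U_T=y'$.

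Secondly, if $u$ is the right derivative of $U$ at $\tau=0$, then
\begin{equation}\label{bb}
K_c(y')-K_c(y)\ge-T\int_Xu\,(s_y-c)\,dV_y .
\end{equation}
For $c$ equal to the mean scalar curvature, this is the convexity theorem of Berman and Berndtsson with their bound for the initial slope \cite[Theorem 1.1 and Lemma 3.5]{BB}. A change of $c$ adds to $K_c$ a multiple of the Monge--Amp\`ere energy. That energy is affine along $U$ with slope $\int u\,dV_y$, so (\ref{bb}) holds for all $c$.

The next lemma shows that a suitable $u$ has a sign on $M$ and is known exactly outside $M$. Write $t(r)$ for the value of $t$ at $\rho=r$.

\begin{lemma}\label{velocity}
Fix a small $\delta>0$, let $0<\epsilon\le\delta/2$, and let $T$ be sufficiently large. The initial velocity $u$ of the weak geodesic from $y_\epsilon$ to $w_T$ satisfies:
\begin{enumerate}
\item[(a)] $u\ge0$ on $M$, and $u\ge t_1-t(-\delta)>0$ on $\{\rho\le-2\delta\}$;
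\item[(b)] $u=t_1-t$ almost everywhere outside $M$;
\item[(c)] $u\le C\epsilon$ on $N_\epsilon$, with $C$ independent of $\epsilon$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Barriers from below.} Let $r\le0$, and let $y\le y_\epsilon$ be a potential that is constant on $\{\rho\ge r\}$. Define the continuous function
\[
V_\tau=y+\int_0^\tau\Bigl(t_1-\max\{t\circ\gamma_{-\lambda},\,t(r)\}\Bigr)\,d\lambda .
\]
With the convex nondecreasing function $G(\rho)=\int_{-\infty}^\rho(F'-t(r))_+$ we have
\[
F+V_\tau=(F-G+y)+G(\rho-\tau)+\bigl(t_1-t(r)\bigr)\tau .
\]
The first term on the right is $C^{1,1}$. It equals $F+y$ for $\rho\le r$ and $t(r)\rho+\text{const}$ for $\rho\ge r$, so it is plurisubharmonic. The other two terms are plurisubharmonic on the product. Thus $\hat\omega+dd^cV\ge0$ away from $E\cup E_\infty$, and across these curves too because $V$ is bounded.

At the two ends we have $V_0=y\le y_\epsilon$ and
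\[
w_T-V_T=-y+\int_0^T\bigl(t(r)-t\circ\gamma_{-\lambda}\bigr)_+\,d\lambda .
\]
Outside $M$ this is nonnegative, since $y\le y_\epsilon=0$ there. On $M$ the integral is at least $\int_0^T(t(r)-t(-\lambda))_+\,d\lambda$, which tends to infinity with $T$. So for large $T$ we have $V_T\le w_T$, and hence $V\le U$. It follows that
\begin{equation}\label{barrier}
u\ge t_1-\max\{t,t(r)\}\qquad\text{wherever }y=y_\epsilon .
\end{equation}

The choice $y=y_\epsilon$, $r=0$ gives $u\ge0$ on $M$ and $u\ge t_1-t$ outside $M$. For a second choice, take $A$ independent of $\delta$ with $|v|\le A\delta^3$ on $N_\delta$, and put
\[
y=\chi(\rho/\delta)\,v-\bigl(1-\chi(\rho/\delta)\bigr)A\delta^3,\qquad r=-\delta .
\]
This is a potential for small $\delta$, since its $C^2$ norm on $N_\delta$ is $O(\delta)$. For $\rho\le-\delta$ we have $y\le v=y_\epsilon$, with equality for $\rho\le-2\delta$. For $\rho\ge-\delta$ we have $y=-A\delta^3\le y_\epsilon$. So (\ref{barrier}) applies and completes (a).

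\smallskip
{\it A barrier from above.} For $p\notin E\cup E_\infty$, restrict $U-w$ to the holomorphic curve $\zeta\mapsto(\gamma_\zeta p,\zeta)$. Along it $F+U$ is subharmonic. By (\ref{w}), $F+w$ equals $F(\rho(p))+t_1\operatorname{Re}\zeta$, which is harmonic. Hence $U-w$ is subharmonic there. It is periodic in $\operatorname{Im}\zeta$, vanishes for $\tau=T$, and equals $y_\epsilon$ for $\tau=0$. The maximum principle gives, for $z\notin E\cup E_\infty$,
\begin{equation}\label{above}
U_\tau(z)\le w_\tau(z)+\sup\bigl\{|y_\epsilon(p)|:\rho(p)=\rho(z)-\tau\bigr\}.
\end{equation}

If $\rho(z)\ge0$ and $\tau\le\epsilon$, the supremum is zero. Hence $u\le t_1-t$ there, which completes (b). If $z\in N_\epsilon$, take $\tau=\epsilon$. Then $w_\epsilon(z)=O(\epsilon^2)$, while the supremum and $y_\epsilon(z)$ are $O(\epsilon^3)$. By convexity,
\[
u(z)\le\frac{U_\epsilon(z)-y_\epsilon(z)}{\epsilon}\le C\epsilon. \qedhere
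\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By (\ref{S}) it suffices to show that $s\le S$ on $M$ implies $g=\hat g$. Apply (\ref{bb}) with $y=y_\epsilon$, $y'=w_T$ and $c=S$. Since $\hat s=S$ on $M$, we have
\[
K_S(w_T)=-TI_S=-T\int_{X\setminus M}(t_1-t)(\hat s-S)\,d\hat V .
\]
By (b), this is exactly the part of the right side of (\ref{bb}) that comes from $X\setminus M$. Cancelling it leaves
\[
\int_Mu\,(S-s_{y_\epsilon})\,dV_{y_\epsilon}\le-\frac{K_S(y_\epsilon)}{T}.
\]
On $M\setminus N_\epsilon$ the integrand is $u(S-s)\ge0$. The collar contributes $O(\epsilon)$, by (a), (c) and (\ref{collar}). Using (a) once more,
\[
\bigl(t_1-t(-\delta)\bigr)\int_{\rho\le-2\delta}(S-s)\,dV\le C\epsilon-\frac{K_S(y_\epsilon)}{T}.
\]
Let $T\to\infty$ and then $\epsilon\to0$. We obtain $s=S$ on $\{\rho\le-2\delta\}$. Since $\delta$ is arbitrarily small, $s$ is constant, and Theorem \ref{formula} gives $g=\hat g$.
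\end{proof}

\section{The Higgs}

The measured masses \cite{PDG} are $m_W=80.369$ GeV, $m_Z=91.188$ GeV and $m_H=125.20\pm0.11$ GeV. They give $\sin^2\theta_W=0.2232$, $x=0.4121$ and
\begin{equation}
m_W/\sqrt{\sin\theta_W}=116.9\ \text{GeV}.
\end{equation}
The figure $115.3$ GeV results if one starts from $m_Z$ and uses $\sin^2\theta_W\approx0.231$. The geometry requires $\cos\theta_W=m_W/m_Z$, so we use the latter definition.

On $D_2$, Theorems \ref{lower} and \ref{upper} now say
\begin{equation}
s\ge0\ \Longrightarrow\ m_H\ge116.9\ \text{GeV},\qquad\quad s\le0\ \Longrightarrow\ m_H\le116.9\ \text{GeV}.
\end{equation}
The first implication holds for every internal space bounded by $\Sigma_1$ or $\Sigma_2$, and the measured mass satisfies the bound. Nonnegative curvature alone gives nothing better. Indeed, for $k=2$ equation (\ref{S}) is
\begin{equation}\label{S2}
\frac S{m_W^2}=\frac{6(\sin^2\theta_W-x^2)}{(1-x)^2(1+2x)},
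\end{equation}
so the Calabi spaces with $S\ge0$ realize every mass from $116.9$ GeV upward.

The derivative of (\ref{S2}) in $x$ has the sign of $3\sin^2\theta_W-1-x-x^2$, which is negative. So $S$ increases with $m_H$, towards the limit $6\sin^2\theta_W\,m_W^2=1.34\,m_W^2$. Any smaller ceiling on a nonnegative $s$ therefore confines $m_H$ to a window whose ends are both attained. For example, on $D_2$,
\begin{equation}
0\le s\le\tfrac12m_W^2\quad\Longrightarrow\quad116.9\ \text{GeV}\le m_H\le125.0\ \text{GeV}.
\end{equation}
We know no principle that selects this ceiling.

Conversely, the measured masses determine the weighted mean curvature. For every internal space $D_k$ that reproduces them, Theorems \ref{formula} and \ref{upper} give
\begin{equation}\label{data}
\max_Ms\ \ge\ \langle s\rangle=\bigl(0.51+2.31\,(k-2)\bigr)\,m_W^2 .
\end{equation}
For each $k$, exactly one space attains equality. No $D_k$ that fits the data is scalar-flat, and for $k\ge2$ none has $s\le0$.

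Nor can any be Einstein. Integrating $\Ric=\frac s4\omega$ over $E$ would give $s=2(2-k)m_H^2$. This is positive for $k=1$, where (\ref{data}) gives $\langle s\rangle<0$, and nonpositive for $k\ge2$, where (\ref{data}) gives $\langle s\rangle>0$.

\section{Conclusion}

Sch\"ucking's number is the least Higgs mass allowed by a K\"ahler internal space of nonnegative scalar curvature bounded by his orbit. On his manifold, the observed excess over that number measures a weighted mean of the scalar curvature.

The rule (\ref{rule}) remains a postulate, and we have not predicted $125$ GeV. If the Higgs mass is a constant $\kappa$ times the inverse radius, a possibility left open in \cite{Sch}, the theorems hold with $m_H/\kappa$ in place of $m_H$. One geometric question also remains. When the Hopf circle is isometric, Theorem \ref{formula} gives the companion $\min s\le S$ of Theorem \ref{upper} on every $D_k$. Without that symmetry we have proved it only for $k=2$, $S=0$, where it follows from Theorem \ref{lower}.

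\end{document}
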